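\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\mh}{\mathbf{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of global existence and uniqueness for the
Landau--Lifshitz equation with Oseen--Frank energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pu, Wang and Wang proved that the damped Landau--Lifshitz equation on $\R^2$
with the general Oseen--Frank energy has, for large $H^1$ data, a unique global
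weak solution with finitely many singular points. We give a short proof in which
existence and uniqueness both come from one linear energy inequality for the
Gilbert form of the equation.
\end{abstract}

\section{Introduction}

A spin field $\mn:\R^2\times[0,\infty)\to S^2$ with energy density
$W(\mn,\na\mn)$ evolves by the Landau--Lifshitz equation
\begin{equation}\label{LL}
\pa_t\mn=-\alpha\,\mn\times(\mn\times\mh)+\beta\,\mn\times\mh,
\qquad \mh=\pa_iW_{p_i}-W_{\mn}.
\end{equation}
Here $\alpha>0$, $\alpha^2+\beta^2=1$, the variable $p_i$ stands for
$\pa_i\mn$, and repeated indices are summed over $1,2$. For the Dirichlet
density and $\beta=0$ this is the heat flow of harmonic maps, for which Struwe
\cite{Struwe} constructed global solutions with finitely many singular points.
Guo and Hong \cite{GH} extended his theory to $\beta\ne0$.

We are concerned with the Oseen--Frank density
\[
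k_1(\dv\mn)^2+k_2|\mn\times\curl\mn|^2+k_3(\mn\cdot\curl\mn)^2
+(k_2+k_4)\big(\tr(\na\mn)^2-(\dv\mn)^2\big),
\]
where $k_1,k_2,k_3>0$, $k_4\in\R$ and $\pa_3\mn=0$. As in \cite{HKL}, put
$a=\min\{k_1,k_2,k_3\}$. On unit vector fields this density differs from
\[
W=a|\na\mn|^2+(k_1-a)(\dv\mn)^2+(k_2-a)|\mn\times\curl\mn|^2
+(k_3-a)(\mn\cdot\curl\mn)^2
\]
by a constant multiple of the null Lagrangian $\tr(\na\mn)^2-(\dv\mn)^2$. The
two densities therefore give the same equation \eqref{LL}, and we work with $W$.
All we need to know about it is that
\begin{equation}\label{W}
W(\mn,p)=a|p|^2+\tfrac12K^{ij}(\mn)p_j\cdot p_i,\qquad
(K^{ij})^T=K^{ji},\qquad K^{ij}(\mn)p_j\cdot p_i\ge0
\end{equation}
for all $\mn\in\R^3$, with $3\times3$ matrices $K^{ij}$ polynomial in $\mn$.

For $\beta=0$, Hong and Xin \cite{HX} obtained global weak solutions; see also
\cite{WW}. Uniqueness was proved by Wang, Wang and Zhang \cite{WWZ} with
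Littlewood--Paley theory, and by Li, Titi and Xin \cite{LTX} with an $L^2$
estimate when the $k_i$ are close to each other. The full equation \eqref{LL}
was treated by Pu, Wang and Wang \cite{PWW}, whose theorem we reprove. Later
uniqueness proofs for related systems \cite{LWX,XZG} also measure the difference
of two solutions in a norm weaker than the energy norm.

Fix $b\in S^2$ and let $H^1_b=\{\mn:\mn-b\in H^1(\R^2;\R^3),\ |\mn|=1\}$. For a
compact interval $I$ set
\[
X(I)=L^2(I;H^2(\R^2))\cap H^1(I;L^2(\R^2)),\qquad
V(s,T)=\{\mn:\mn-b\in X([s,T]),\ |\mn|=1\}.
\]
A \emph{global weak solution} is a weakly continuous map
$\mn:[0,\infty)\to H^1_b$ for which there are times
$0=T_0<T_1<\dots<T_L<T_{L+1}=\infty$ such that $\mn$ belongs to $V(T_i,T)$ and
solves \eqref{LL} almost everywhere on $\R^2\times[T_i,T]$ whenever
$T_i<T<T_{i+1}$. This is the class in which uniqueness is proved in \cite{PWW}.
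Some such restriction is needed already for the harmonic map flow \cite{Topping}.
We write $E(t)=\int_{\R^2}W(\mn,\na\mn)(x,t)\,dx$ and $E_0=E(0)$.

\begin{Theorem}\label{main}
There is $\epsilon_0>0$, depending only on $\alpha,k_1,k_2,k_3$, with the
following property. For every $\mn_0\in H^1_b$, equation \eqref{LL} has a unique
global weak solution with $\mn(0)=\mn_0$. It is smooth in $\R^2\times(0,\infty)$
except at finitely many points $(x_i^l,T_i)$, $1\le i\le L$, $1\le l\le L_i$,
and $\sum_iL_i\le E_0/(a\epsilon_0)$. A point $(x,T)$ with $T>0$ is singular if
and only if
\begin{equation}\label{conc}
\limsup_{t\uparrow T}\int_{B_R(x)}|\na\mn(y,t)|^2\,dy>\epsilon_0
\qquad\text{for all }R>0.
\end{equation}
\end{Theorem}

By monotonicity in $R$, it is equivalent to require \eqref{conc} for all
$R\le R_0$, with any fixed $R_0>0$.

\begin{Remark}
The existence proof in \cite{PWW} uses high-order commutator estimates, a
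blow-up criterion for strong solutions and an approximation of the data by
smooth maps into $S^2$. The uniqueness proof there uses a Besov-type metric that
depends on the solutions. We need none of these. We write \eqref{LL} in Gilbert
form and extend it off the sphere with a symmetric, positive principal part.
Testing with $\pa_tw$ and $\Delta w$ gives a linear estimate
(Lemma~\ref{linear}), which yields local solutions directly for $H^1$ data.

The same estimate gives uniqueness in the energy norm. The obstacle at this
level is a term $\int|w|^2|\na^2\mm|^2$, where $w=\mn-\mm$ is the difference of
two solutions, because $H^1(\R^2)\not\subset L^\infty$. But
$\|w(t)\|_{L^2}$ gains a factor $t^{1/2}$ from $w(0)=0$, and for the solution we
construct $\|\na^2\mm(t)\|_{L^2}$ loses at most $t^{-1/2}$. Agmon's inequality
plays one against the other.
\end{Remark}

\begin{Remark}
Several ideas are borrowed. Restarting the flow after each loss of energy is
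Struwe's scheme \cite{Struwe}. The Galerkin method in Gilbert form appears in
\cite{AS}. Recovering $|\mn|=1$ from a scalar parabolic equation is standard;
see \cite{GH,FT}, and \cite{HLW} for a different extension of the Oseen--Frank
operator off the sphere. Time derivatives are used as test functions in the
weak--strong uniqueness proofs \cite{DS,DIP} for the isotropic equation.
Scale-invariant smoothing bounds near $t=0$ are used for uniqueness in
\cite{LW,HW}. Besides textbook facts on Sobolev spaces, the only result we quote
is interior regularity for linear parabolic systems (Lemma~\ref{schauder}). It
serves only to pass from $H^2$ bounds to $C^\infty$.
\end{Remark}

Section 2 contains the a priori estimates and the construction of the global
solution. Uniqueness is proved in Section 3, and local existence in the
Appendix. The Appendix depends only on Section 2.1, and Section 3 only on these
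two, so both may be used in Section 2.2.

\section{Global existence of weak solutions in $\R^2$}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and
$\|\cdot\|=\|\cdot\|_2$. Unless stated otherwise, the positive constants $c,C$
depend only on $\alpha,k_1,k_2,k_3$; a subscript shows further dependence. We
use the inequalities of Ladyzhenskaya, Sobolev, Agmon and Gagliardo--Nirenberg:
\begin{equation}\label{GN}
\begin{aligned}
\|f\|_4^2&\le C\|f\|\,\|\na f\|, &\qquad \|f\|&\le C\|\na f\|_1,\\
\|f\|_\infty^2&\le C\|f\|\,\|\na^2f\|, &\qquad
\|f\|_8^2&\le C\|f\|\,\|\na f\|_4 .
\end{aligned}
\end{equation}
Recall that $X(I)\subset C(I;H^1)$. Hence $\na w\in L^4(\R^2\times I)$ for
$w\in X(I)$.

\subsection{A priori estimates}

Let $|\mn|=1$ and $P=\mathrm{Id}-\mn\otimes\mn$. Equation \eqref{LL} says that
$\pa_t\mn=(\alpha+\beta\,\mn\times)P\mh$. On the tangent plane
$(\mn\times)^2=-\mathrm{Id}$, so \eqref{LL} is equivalent to the Gilbert form
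\begin{equation}\label{gilbert}
\alpha\,\pa_t\mn-\beta\,\mn\times\pa_t\mn=P\mh .
\end{equation}
By \eqref{W}, $\mh$ equals $2a\Delta\mn+K^{ij}(\mn)\pa_{ij}\mn$ plus terms
quadratic in $\na\mn$. Since
$\pa_{ij}\mn=P\pa_{ij}\mn-(\pa_i\mn\cdot\pa_j\mn)\mn$, we obtain
\[
P\mh=2a(\Delta\mn+|\na\mn|^2\mn)+PK^{ij}(\mn)P\,\pa_{ij}\mn+P\,q(\mn,\na\mn),
\]
where $q(\mn,p)$ is quadratic in $p$ and polynomial in $\mn$. For arbitrary
$u\in\R^3$ we now define
\begin{gather*}
\nu=\frac{2u}{1+|u|^2},\qquad P_u=|\nu|^2\,\mathrm{Id}-\nu\otimes\nu,\qquad
B(u)z=\alpha z-\beta\,\nu\times z,\\
A^{ij}(u)=2a\,\delta_{ij}\,\mathrm{Id}+P_uK^{ij}(\nu)P_u,\qquad
Q(u,p)=2a|p|^2\nu+P_u\,q(\nu,p).
\end{gather*}
As $\nu=u$ on $S^2$, equation \eqref{LL} is the restriction to $S^2$-valued maps
of the system
\begin{equation}\label{ext}
\cL_uu=Q(u,\na u),\qquad\text{where}\quad
\cL_uw=B(u)\pa_tw-A^{ij}(u)\pa_{ij}w .
\end{equation}
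The matrices $B,A^{ij}$ and the coefficients of the quadratic map $Q(u,\cdot)$
are polynomials in $\nu$. They are thus bounded on $\R^3$, and so are their
derivatives. Moreover,
\begin{equation}\label{pos}
B(u)z\cdot z=\alpha|z|^2,\qquad (A^{ij})^T=A^{ji},\qquad
A^{ij}(u)p_j\cdot p_i\ge2a|p|^2 .
\end{equation}
We record two pointwise facts. The product rule gives
\begin{equation}\label{diff}
\cL_u\pa_ku=\pa_k\big(\cL_uu-Q(u,\na u)\big)+F_k,\qquad
|F_k|\le C|\na u|\big(|\pa_tu|+|\na^2u|+|\na u|^2\big).
\end{equation}
For an $S^2$-valued solution, \eqref{ext} and $|\na\mn|^2=-\mn\cdot\Delta\mn$
give
\begin{equation}\label{point}
|\pa_t\mn|+|\na\mn|^2\le C|\na^2\mn| .
\end{equation}

Let $H_N$ be the space of $v\in L^2(\R^2;\R^3)$ whose Fourier transform is
supported in $\{|\xi|\le N\}$, and let $\Pi_N$ be the orthogonal projection onto
$H_N$. Put
\[
e(w)=\frac12\int A^{ij}(u)\pa_jw\cdot\pa_iw\,dx,\qquad
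D(w)=\|\pa_tw\|^2+\|\na^2w\|^2 ,
\]
so that $a\|\na w\|^2\le e(w)\le C\|\na w\|^2$. If $w$ is a list of vector
fields, such as $\na u$, we sum over its entries.

\begin{Lemma}[The linear estimate]\label{linear}
Let $\Omega$ be $\R^2$ or an open disc. Let $u:\Omega\times I\to\R^3$ be such
that $\lambda(t)=\int_\Omega(|\pa_tu|^2+|\na u|^4)\,dx$ is integrable on $I$.
Let $w\in X(I)$ have support in $\Omega\times I$. Then $e(w)$ is absolutely
continuous and
\begin{equation}\label{lin1}
\frac{d}{dt}e(w)+cD(w)\le C\|\cL_uw\|^2+C\lambda\|\na w\|^2 .
\end{equation}
If $\Omega=\R^2$ and $w$ takes values in $H_N$, then $\cL_uw$ may be replaced by
$\Pi_N\cL_uw$.

If $|\cL_uw|\le\kappa|\na w|+f$ and
$M=\int_I(\lambda+\|\kappa\|_4^4)\,dt<\infty$, then for $s<t$ in $I$
\begin{equation}\label{lin2}
\|\na w(t)\|^2+\int_s^tD(w)\le
C\exp(CM)\Big(\|\na w(s)\|^2+\int_s^t\|f\|^2\Big).
\end{equation}
\end{Lemma}

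\begin{proof}
The integrations by parts below hold for smooth compactly supported $w$ and
extend by density, since $\pa_tu\in L^2$ and $\na u,\na w\in L^4$ in space-time.
Two integrations by parts and \eqref{pos} give
\begin{equation}\label{ell}
2a\|\na^2w\|^2\le\int A^{ij}\pa_{jk}w\cdot\pa_{ik}w
\le\int A^{ij}\pa_{ij}w\cdot\Delta w
+C\big\||\na u||\na w|\big\|\,\|\na^2w\| .
\end{equation}
Put $J=\int(|\pa_tu|+|\na u|^2)|\na w|^2$. Substituting
$A^{ij}\pa_{ij}w=B\pa_tw-\cL_uw$ in \eqref{ell}, we get
\begin{equation}\label{a}
\|\na^2w\|^2\le C\big(\|\pa_tw\|^2+\|\cL_uw\|^2+J\big).
\end{equation}
Next, by the symmetry of $A$ and by $Bz\cdot z=\alpha|z|^2$,
\[
\frac{d}{dt}e(w)+\alpha\|\pa_tw\|^2=\int\cL_uw\cdot\pa_tw
-\int(\pa_iA^{ij})\pa_jw\cdot\pa_tw
+\frac12\int(\pa_tA^{ij})\pa_jw\cdot\pa_iw .
\]
The right side is at most $\frac\alpha2\|\pa_tw\|^2+C\|\cL_uw\|^2+CJ$. Add a
small multiple of \eqref{a}, and use
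$J\le C\lambda^{1/2}\|\na w\|\,\|\na^2w\|$ and Young's inequality. This proves
\eqref{lin1}. We have paired $\cL_uw$ only with $\Delta w$ and $\pa_tw$, which
lie in $H_N$ when $w$ does, so the assertion about $\Pi_N$ follows. Finally,
$\|\kappa\na w\|^2\le C\|\kappa\|_4^2\|\na w\|\,\|\na^2w\|$, so Young's and
Gronwall's inequalities turn \eqref{lin1} into \eqref{lin2}.
\end{proof}

\begin{Lemma}[The energy identity]\label{energy}
Let $\mn\in V(0,T)$ solve \eqref{LL}, and let $\phi(x)$ be bounded and
Lipschitz. Then
\begin{equation}\label{loc}
\frac{d}{dt}\int\phi\,W\,dx
=-\alpha\int\phi|\pa_t\mn|^2dx-\int\pa_i\phi\;W_{p_i}\cdot\pa_t\mn\,dx .
\end{equation}
In particular $E(t)+\alpha\int_0^t\|\pa_t\mn\|^2=E_0$ and
$a\|\na\mn(t)\|^2\le E_0$.
\end{Lemma}

\begin{proof}
We have $\pa_tW=\pa_i(W_{p_i}\cdot\pa_t\mn)-\mh\cdot\pa_t\mn$, as one sees by
mollifying $\mn$. By \eqref{gilbert},
$\mh\cdot\pa_t\mn=P\mh\cdot\pa_t\mn=\alpha|\pa_t\mn|^2$.
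\end{proof}

\begin{Lemma}[Small local energy]\label{small}
There is $\epsilon_0>0$ with the following property. Let $\mn\in V(0,T)$ solve
\eqref{LL}. Let $\eta:\R^2\to[0,1]$ be smooth, with $\na\eta$ compactly
supported. Then, at almost every time at which
$\int_{\supp\eta}|\na\mn|^2\le2\epsilon_0$,
\[
\|\eta\na^2\mn\|\le C\|\pa_t\mn\|+C_\eta(1+\|\na\mn\|^2).
\]
\end{Lemma}

\begin{proof}
Apply \eqref{ell} with $u=\mn$ and $w=\eta(\mn-b)$. Since $|\mn-b|\le2$ and
$|A^{ij}\pa_{ij}\mn|\le C(|\pa_t\mn|+|\na\mn|^2)$, we get
\[
\|\eta\na^2\mn\|\le C\|\pa_t\mn\|+C\big\|\eta|\na\mn|^2\big\|
+C_\eta(1+\|\na\mn\|).
\]
By Sobolev's inequality,
\[
\big\|\eta|\na\mn|^2\big\|\le C\big\|\na(\eta|\na\mn|^2)\big\|_1
\le C\epsilon_0^{1/2}\|\eta\na^2\mn\|+C_\eta\|\na\mn\|^2 .
\]
For small $\epsilon_0$ the term containing $\|\eta\na^2\mn\|$ is absorbed.
\end{proof}

We quote the classical interior $L^p$ and Schauder theory for systems parabolic
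in the sense of Petrovskii \cite{Sol}, \cite[Chapter VII, \S10]{LSU}.

\begin{Lemma}[Linear regularity]\label{schauder}
Let $a^{ij}$ be continuous matrix functions on an open subset of
$\R^2\times\R$. Assume that all eigenvalues of $a^{ij}\xi_i\xi_j$ have positive
real part for $\xi\ne0$. Let $v\in W^{2,1}_{2,\rm loc}$ solve
$\pa_tv-a^{ij}\pa_{ij}v=f$. If $v,\na v,f\in L^p_{\rm loc}$ with
$2\le p<\infty$, then $v\in W^{2,1}_{p,\rm loc}$. If
$a^{ij},f\in C^{l,l/2}_{\rm loc}$ for a non-integer $l>0$, then
$v\in C^{l+2,l/2+1}_{\rm loc}$.
\end{Lemma}

The next lemma gives smoothness at regular and at singular times.

\begin{Lemma}[Local smoothness]\label{smooth}
Let $I=[T-\tau,T+\tau]$, and let $\mn$ be an $S^2$-valued solution of \eqref{LL}
with $\mn-b\in L^\infty(I;H^1)\cap H^1(I;L^2)$. Assume that $\na\mn\in X(I')$
for every compact interval $I'\subset I\setminus\{T\}$. If
$\na^2\mn\in L^2(\Omega\times I)$ for an open disc $\Omega$, then $\mn$ is
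smooth in $\Omega\times(T-\tau,T+\tau)$.
\end{Lemma}

\begin{proof}
By \eqref{point}, Lemma~\ref{linear} applies on $\Omega\times I$ with $u=\mn$.
Take cutoffs $\eta,\zeta\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ near
$\supp\eta$. Below, $\Lambda$ denotes constants that depend on $\mn,\eta,\zeta$
but not on $s,t$.

For $w=\eta\na\mn$, \eqref{diff} and \eqref{point} give
\[
|\cL_{\mn}w|\le C|\na\mn||\na w|+C_\eta(|\na^2\mn|+|\na\mn|)1_\Omega .
\]
Hence by \eqref{lin2}, for $s<t$ in $I$ on the same side of $T$,
\begin{equation}\label{H2}
\|\na(\eta\na\mn)(t)\|^2\le\Lambda\big(1+\|\na(\eta\na\mn)(s)\|^2\big).
\end{equation}
Taking $s=T-\tau$ shows that $\mn(t)$ is bounded in $H^2_{\rm loc}(\Omega)$ for
$t<T$. In particular $g=\mn(T)\in H^2_{\rm loc}(\Omega)$.

For $t\ge T$ take $w=\zeta(\mn-g)$. From
$|\na\mn|^2=\na(\mn-g)\cdot\na(\mn+g)+|\na g|^2$ we obtain, on $\supp\zeta$,
\[
|\cL_{\mn}w|\le C(|\na\mn|+|\na g|)|\na w|
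+C_\zeta\big(1+|\na\mn|+|\na g|^2+|\na^2g|\big).
\]
The last term is bounded in $L^2(\supp\zeta)$ uniformly in time, and $w(T)=0$.
So \eqref{lin2} gives $\int_T^t\|\na^2w\|^2\le\Lambda(t-T)$. Thus
$\|\na^2w(s)\|$ is bounded along some sequence $s\downarrow T$. Using this
sequence in \eqref{H2} gives the $H^2_{\rm loc}$ bound for $t>T$.

We now have $\mn\in L^\infty(I;H^2_{\rm loc}(\Omega))$ and
$\mn-b\in C(I;L^2)$. Therefore $\mn$ is continuous on $\Omega\times I$, and
$\na\mn\in L^p_{\rm loc}$ there for every $p<\infty$. Write \eqref{ext} as
$\pa_t\mn-B^{-1}A^{ij}\pa_{ij}\mn=B^{-1}Q$. Suppose that
$A^{ij}\xi_i\xi_jz=\mu Bz$ with $\xi\neq0$ and $0\ne z\in\mathbb C^3$. By
\eqref{pos}, $\mu\,\bar z\cdot Bz$ is real and positive and
$\operatorname{Re}(\bar z\cdot Bz)=\alpha|z|^2$, so $\operatorname{Re}\mu>0$.
Lemma~\ref{schauder} gives $\mn\in W^{2,1}_{p,\rm loc}$ for all $p<\infty$.
Then $\mn$ and $\na\mn$ are locally H\"older continuous, and repeated use of the
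Schauder part of that lemma gives smoothness.
\end{proof}

\subsection{Existence of a global weak solution}

We prove all assertions of Theorem~\ref{main} other than uniqueness, with
$\epsilon_0$ from Lemma~\ref{small}.

\medskip\noindent\textbf{Step 1. The maximal solution.}
Let $\mn\in V(0,T)$ be a solution and let $t_0\in(0,T]$. With $\delta$ and
$\tau(g)$ from Theorem~\ref{local}, choose $g\in b+H^2$ such that
$\|\na(\mn(t_0)-g)\|<\delta$. By continuity the same inequality holds for
$\mn(s)$ at some time $s<t_0$ with $t_0-s<\tau(g)$. The solution of
Theorem~\ref{local} starting from $\mn(s)$ lives beyond $t_0$, and it agrees with
$\mn$ by Theorem~\ref{unique}. It follows that $\na\mn\in X(I')$ for every
compact interval $I'\subset(0,T]$. Taking $t_0=T$, we also see that $\mn$ extends
to a solution in $V(0,T')$ for some $T'>T$.

Theorems~\ref{local} and \ref{unique} therefore give a maximal time
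$T_1\in(0,\infty]$ and a solution $\mn$ with $\mn(0)=\mn_0$ that lies in $V(0,T)$
for all $T<T_1$. If $T_1<\infty$, then $\mn\notin V(0,T_1)$.

\medskip\noindent\textbf{Step 2. Concentration and loss of energy.}
Suppose that $T_1<\infty$. By Lemma~\ref{energy}, $\|\na\mn\|$ is bounded and
$\|\pa_t\mn\|\in L^2(0,T_1)$. So, as $t\uparrow T_1$, $\mn(t)$ tends to some
$\mn(T_1)\in H^1_b$, strongly in $b+L^2$ and weakly in $b+H^1$. Let $S$ be the set
of $x$ satisfying \eqref{conc} with $T=T_1$. Lemma~\ref{small} shows that
\begin{equation}\label{good}
\text{each $x\notin S$ lies in an open disc $\Omega$ with }
\na^2\mn\in L^2(\Omega\times(0,T_1)).
\end{equation}

The same bound holds near infinity. Indeed, let $\phi:\R^2\to[0,1]$ be smooth,
equal to $0$ on $B_1$ and to $1$ outside $B_2$. By \eqref{loc}, for all $t<T_1$,
\[
a\int_{|x|\ge2R}|\na\mn(t)|^2\le\int_{|x|\ge R}W(\mn_0,\na\mn_0)
+\frac CR\int_0^{T_1}\|\na\mn\|\,\|\pa_t\mn\| .
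\]
The right side is less than $a\epsilon_0$ for large $R$, and then
Lemma~\ref{small} applies with $\eta=\phi(\cdot/2R)$. If $S$ were empty, a finite
covering would give $\mn\in V(0,T_1)$, contrary to Step 1. Hence $S\neq\emptyset$.

For every $\phi\in C^1_c(\R^2)$ the right side of \eqref{loc} is integrable on
$(0,T_1)$. So the measures $W(\mn,\na\mn)(t)\,dx$ converge weakly-$*$, as
$t\uparrow T_1$, to a measure $\mu$ with $\mu(\R^2)\le E_0$. By \eqref{conc},
$\mu(\{x\})\ge a\epsilon_0$ for each $x\in S$. Now $W$ is a sum of squares of
expressions that are linear in $\na\mn$ with coefficients polynomial in $\mn$,
and these expressions converge weakly in $L^2$. By lower semicontinuity,
$W(\mn,\na\mn)(T_1)\,dx\le\mu$. Thus $S$ is finite and
\begin{equation}\label{drop}
E(T_1)\le\mu(\R^2\setminus S)\le E_0-a\epsilon_0\,\#S .
\end{equation}

\medskip\noindent\textbf{Step 3. The global solution and its singular set.}
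Restart from $\mn(T_1)$ and repeat, obtaining times $T_i$ and nonempty finite
sets $S_i$. By \eqref{drop}, $\sum_i\#S_i\le E_0/(a\epsilon_0)$. Hence
$T_{L+1}=\infty$ for some $L\ge0$, and $\mn$ is a global weak solution. It has
bounded energy and $\pa_t\mn\in L^2(\R^2\times(0,\infty))$, so \eqref{LL} also
holds in the sense of distributions across the times $T_i$.

Lemma~\ref{smooth} applies near every $(x,T)$ with $T>0$ and
$T\notin\{T_1,\dots,T_L\}$. It also applies near $(x,T_i)$ when $x\notin S_i$:
the $L^2$ bound on $\na^2\mn$ comes from \eqref{good} before $T_i$, and from
$\mn\in V(T_i,T_i+\tau)$ after $T_i$. So $\mn$ is smooth at all these points, and
\eqref{conc} fails there. If $x\in S_i$, then \eqref{conc} holds, so $\na\mn$ is
unbounded in every neighbourhood of $(x,T_i)$. The singular set is therefore
exactly $\bigcup_iS_i\times\{T_i\}$. \qed

\section{Uniqueness of the weak solution}

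\begin{Theorem}\label{unique}
Two solutions of \eqref{LL} in $V(0,T)$ with the same initial value coincide.
The same is true of two global weak solutions.
\end{Theorem}

\begin{proof}
We first show that any solution $\mn\in V(0,T)$ agrees for a short time with the
solution $\mm$ of Theorem~\ref{local} that has the same initial value. Let both
be defined on $[0,\tau]$, and put
\[
w=\mn-\mm,\qquad G(t)=\|\na^2\mm(t)\|^2 .
\]
By Theorem~\ref{local}, $G$ is integrable and $tG(t)$ is bounded. Hence
$tG^2\in L^1(0,\tau)$.

Subtracting the two equations gives
$\cL_{\mn}w=Q(\mn,\na\mn)-Q(\mm,\na\mm)+(\cL_{\mm}-\cL_{\mn})\mm$. So, by
\eqref{point},
\[
|\cL_{\mn}w|\le C(|\na\mn|+|\na\mm|)|\na w|+C|w||\na^2\mm| .
\]
For $\sigma\le\tau$ let $Y=\int_0^\sigma D(w)\,dt$, which is finite. Since
$w(0)=0$, we have $\|w(t)\|^2\le tY$ for $t\le\sigma$, and Agmon's inequality
gives
\[
\|w(t)\|_\infty^2\le C(tY)^{1/2}\|\na^2w(t)\| .
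\]
Now apply \eqref{lin2} and the Cauchy--Schwarz inequality. With constants
$\Lambda,\Lambda'$ independent of $\sigma$,
\[
Y\le\Lambda\int_0^\sigma G\,\|w\|_\infty^2\,dt
\le\Lambda'\,Y^{1/2}\int_0^\sigma t^{1/2}G\,\|\na^2w\|\,dt
\le\Lambda'\Big(\int_0^\sigma tG^2\,dt\Big)^{1/2}Y .
\]
For small $\sigma$ this forces $Y=0$, so $w=0$ on $[0,\sigma]$.

Now let $\mn^1,\mn^2$ be two solutions as in the theorem, and let $s$ be the
supremum of the times up to which they agree. By weak continuity they agree at
$s$ if $s$ is finite. If $s$ is not the end of the time interval, both lie in
$V(s,s+\tau)$ for some $\tau>0$. By the first part, both agree for a short time
with the solution of Theorem~\ref{local} starting from their common value at $s$.
This contradicts the definition of $s$.
\end{proof}

Together with Section 2.2, this proves Theorem~\ref{main}.

\appendix
\section{Local existence for data in $H^1_b$}

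\begin{Theorem}\label{local}
There is $\delta>0$, and for each $g\in b+H^2(\R^2;\R^3)$ a time
$\tau=\tau(g)>0$, with the following property. Every $\mn_0\in H^1_b$ with
$\|\na(\mn_0-g)\|<\delta$ is the initial value of a solution $\mn\in V(0,\tau)$
of \eqref{LL} such that
\begin{equation}\label{kato}
\sup_{0<t\le\tau}t\|\na^2\mn(t)\|^2+\int_0^\tau t\,D(\na\mn)\,dt<\infty .
\end{equation}
In particular $\na\mn\in X([s,\tau])$ for $0<s<\tau$.
\end{Theorem}

Since $H^2$ is dense in $H^1$, the theorem applies to every $\mn_0\in H^1_b$.

\begin{proof}
\textbf{Step 1. Approximate solutions.}
We seek $u=u_N$ with values in $b+H_N$ such that
\begin{equation}\label{gal}
\Pi_N\big(\cL_uu-Q(u,\na u)\big)=0,\qquad u(0)=b+\Pi_N(\mn_0-b).
\end{equation}
By \eqref{pos} and the Lax--Milgram lemma, $\Pi_NB(u)$ is invertible on $H_N$,
and its inverse has norm at most $1/\alpha$. On $H_N$ the $L^2$ norm controls the
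$L^2$ and $L^\infty$ norms of all derivatives. So \eqref{gal} is an ordinary
differential equation in $H_N$ whose vector field is Lipschitz on bounded sets.
Its solution continues as long as $\|u-b\|$ stays bounded, and it satisfies
\begin{equation}\label{ut}
\|\pa_tu\|\le C\big(\|\na^2u\|+\|\na u\|_4^2\big).
\end{equation}

\medskip\noindent\textbf{Step 2. The bound in $X$.}
Put $g_N=b+\Pi_N(g-b)$ and $w=u-g_N$. Then $\|\na w(0)\|<\delta$,
$\pa_tu=\pa_tw$, and
\[
\Pi_N\cL_uw=\Pi_N\big(Q(u,\na u)+A^{ij}(u)\pa_{ij}g_N\big),\qquad
\|\na u\|_4^4\le C\|\na w\|^2\|\na^2w\|^2+C_g .
\]
As long as $\|\na w\|\le1$, \eqref{lin1} therefore gives
\[
\frac{d}{dt}e(w)+cD(w)\le C\|\na w\|^2D(w)+C_g .
\]
Fix $\delta_1\in(0,1]$ with $C\delta_1^2\le c/2$. As long as
$\|\na w\|\le\delta_1$, integration yields
\[
a\|\na w(t)\|^2+\frac c2\int_0^tD(w)\le C\delta^2+C_g\,t .
\]
Choose $\delta<\delta_1$, and then $\tau=\tau(g)$, so that the right side is less
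than $a\delta_1^2$ for $t\le\tau$. By continuity, $\|\na w\|$ cannot reach
$\delta_1$ before time $\tau$. The bound on $\int\|\pa_tu\|^2$ also controls
$\|u-b\|$. Hence $u_N$ exists on $[0,\tau]$, and $u_N-b$ is bounded in
$X([0,\tau])$ uniformly in $N$.

\medskip\noindent\textbf{Step 3. Smoothing.}
In this step $C$ may depend on $g$, but not on $N$. Since $\|\na u\|\le C$,
\eqref{ut} and \eqref{GN} give $\|\pa_tu\|\le C\|\na^2u\|$ and
$\|\na u\|_8^2\le C\|\na^2u\|_4$. By \eqref{diff} and \eqref{gal},
$\Pi_N\cL_u\pa_ku=\Pi_NF_k$, where
\[
\|F_k\|^2\le C\|\na u\|_4^2\big(\|\pa_tu\|_4^2+\|\na^2u\|_4^2\big)
\le C\|\na u\|_4^2\,\|\na^2u\|\,D(\na u)^{1/2}.
\]
So \eqref{lin1} with $w=\na u$ and Young's inequality give
\[
\frac{d}{dt}\big(t\,e(\na u)\big)+\frac c2\,t\,D(\na u)
\le C\lambda\;t\,e(\na u)+e(\na u),
\qquad\lambda=\|\pa_tu\|^2+\|\na u\|_4^4 .
\]
By Step 2, both $\lambda$ and $e(\na u)$ are bounded in $L^1(0,\tau)$.
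Gronwall's inequality now bounds the quantity in \eqref{kato} for $u_N$,
uniformly in $N$.

\medskip\noindent\textbf{Step 4. The limit and the constraint.}
Along a subsequence, $u_N-b\rightharpoonup u-b$ in $X([0,\tau])$. By the
Aubin--Lions lemma we may assume that $u_N\to u$ and $\na u_N\to\na u$ almost
everywhere. The coefficients of $\cL_{u_N}$ converge boundedly almost everywhere,
and $Q(u_N,\na u_N)$ is bounded in $L^2$. Hence
$\cL_{u_N}u_N-Q(u_N,\na u_N)$ converges weakly in $L^2(\R^2\times(0,\tau))$ to
$\cL_uu-Q(u,\na u)$. By \eqref{gal} the limit is zero. So $u$ solves
\eqref{ext}, has initial value $\mn_0$ and satisfies \eqref{kato}.

It remains to show that $\rho=|u|^2-1$ vanishes. Take the scalar product of
\eqref{ext} with $u$. Since $P_uu=0$ and $\nu$ is parallel to $u$, we find
\[
\frac\alpha2\pa_t\rho-a\Delta\rho=2a|\na u|^2(\nu\cdot u-1)
=\frac{2a|\na u|^2}{1+|u|^2}\,\rho .
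\]
On $[s,\tau]$ with $s>0$, $u$ is bounded by \eqref{kato}, so
$\rho\in X([s,\tau])$ and
\[
\frac\alpha4\frac{d}{dt}\|\rho\|^2+a\|\na\rho\|^2
\le2a\|\na u\|_4^2\|\rho\|_4^2
\le a\|\na\rho\|^2+C\|\na u\|_4^4\|\rho\|^2 .
\]
As $s\downarrow0$, $u(s)-\mn_0\to0$ in $H^1\subset L^2\cap L^4$, so
$\|\rho(s)\|\to0$. Since $\|\na u\|_4^4\in L^1(0,\tau)$, Gronwall's inequality
gives $\rho=0$. Thus $\mn=u$ belongs to $V(0,\tau)$ and solves \eqref{LL}.
\end{proof}

\end{document}
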